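\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Concurrent lines and cones of high contact]{Concurrent lines and cones of high contact with general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset \mathbb{P}^{n+1}$ be a general hypersurface of degree $d$, and let $2\leqslant h\leqslant \min\{n+1,d\}$.
By a theorem of Bastianelli, Ciliberto, Flamini and Supino, at every point of $X$ the lines of contact order at least $h$ fill a cone of dimension $n+2-h$.
We deduce this theorem from a single count of the linear conditions imposed by $n+1$ concurrent lines.
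The same count recovers results of Harris, Roth and Starr and of Beheshti and Riedl on the lines through a point of $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Let $X\subset \mathbb{P}^{n+1}$ be a complex hypersurface of degree $d$, and let $p\in X$.
For $h\geqslant 2$, the lines meeting $X$ at $p$ with multiplicity at least $h$, including those which lie on $X$, fill a cone $V^h_p$ with vertex $p$.
Such cones contain the curves which compute the covering gonality of a very general hypersurface of large degree (see \cite{BCFS1}).

Since $V^h_p$ is cut out by $h-1$ equations, its expected dimension is $n+2-h$.
Even on a smooth hypersurface this value can be exceeded at special points (cf. Example \ref{example:Fermat}).
The main theorem of \cite{BCFS2}, which is applied there to bound the $k$--irrationality degrees and the connecting gonality, says that a general hypersurface has no such points.
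The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{BCFS2}}]\label{theorem:main}
Fix integers $n,d\geqslant 2$.
A general hypersurface $X\subset \mathbb{P}^{n+1}$ of degree $d$ satisfies
$$\dim V^h_p=n+2-h$$
for all points $p\in X$ and all integers $2\leqslant h\leqslant \min\{n+1,d\}$.
\end{theorem}

Equivalently, the homogeneous terms $F_1,\dots,F_{h-1}$ of the equation of $X$ at $p$ form a regular sequence.
In this form, the statement has an earlier history for Fano hypersurfaces.
It is the regularity condition of Pukhlikov (see \cite[Section 1]{P1}, \cite[Section 0.2]{P2} and the account in \cite[Section 2]{EP}), and it is the key to the flatness theorem for pointed lines of Harris, Roth and Starr \cite[Theorem 2.1]{HRS}.
The arguments of these authors carry over to arbitrary degree, and they follow the same plan as \cite{BCFS2}.
One sorts the non--regular sequences by the first index $k$ such that $F_k$ vanishes on an irreducible component $Y$ of $V(F_1,\dots,F_{k-1})$.
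One then bounds the Hilbert function of $Y$ from below, deduces a codimension estimate for each $k$, and finally lets $p$ vary.
The bound on the Hilbert function comes from repeated hyperplane sections in \cite{BCFS2}, from a flat degeneration in \cite{HRS}, and from a linear projection in Pukhlikov's argument, which is the shortest of the three.

\smallskip
We do not follow this plan.
Instead, we count all configurations of $n+1$ distinct lines having contact order at least $h$ at a common point.
For a fixed configuration, the conditions on the equation of $X$ are linear, and the proof comes down to one cancellation:
\begin{quote}
\emph{if the lines span a subspace of codimension $c$, then they depend on $c^2$ fewer parameters, and at most $c^2$ of the conditions are lost.}
\end{quote}
So on a general $X$ these configurations form a family of at most the expected dimension, and a single cone of excess dimension would produce too many of them.
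The argument needs no induction on the equations and no information on the intermediate varieties $Y$.
The small values of $h$ need no separate treatment, and the smoothness of $X$ is not used.

\smallskip
The count is valid in a slightly wider range of $h$, and it gives the following at no further cost.

\begin{theorem}\label{theorem:lines}
Fix integers $n,d\geqslant 2$.
On a general hypersurface $X\subset \mathbb{P}^{n+1}$ of degree $d$, every point $p$ has the following properties:
\begin{itemize}
\item[(i)] if $d\leqslant n$, the lines on $X$ through $p$ form a family of dimension $n-d$;
\item[(ii)] if $d\geqslant n+1$, at most $n$ lines have contact order at least $n+2$ with $X$ at $p$.
\end{itemize}
\end{theorem}

Part (i) is the dimension statement of \cite[Theorem 2.1]{HRS}.
For lines contained in $X$, part (ii) is due to Beheshti and Riedl \cite[Proposition 3.10]{BR}, who exclude $n+1$ concurrent lines by means of an incidence correspondence.
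Their result is the closest precedent we know for our count.
The interpolation in Lemma \ref{lemma:points} is classical, and so is the use of fiber powers to detect large fibers.
What we add is the observation that, thanks to the cancellation above, these elementary tools suffice for Theorem \ref{theorem:main}.

\smallskip
Section \ref{section:cones} contains the whole proof of Theorem \ref{theorem:main}.
In Section \ref{section:lines} we derive Theorem \ref{theorem:lines} and give an example.

\subsection*{Notation}

The ground field is $\mathbb{C}$, although the proofs of both theorems hold over any algebraically closed field.
We write $S_d:=\mathbb{C}[x_0,\dots,x_{n+1}]_d$, and $V(-)$ for a common zero locus.
A statement about a \emph{general} $F\in S_d$, or about the hypersurface $X=V(F)$, is one which is true on a dense Zariski open subset of $S_d$.
The dimension of an algebraic set is the largest dimension of its components.
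Throughout, we set
$$m:=n+1.$$

\section{Concurrent lines and dimension of the cones}\label{section:cones}

Let $F\in S_d$ and let $2\leqslant h\leqslant d+1$.
A line $\ell$ through a point $p\in\mathbb{P}^{n+1}$ has \emph{contact order at least $h$} with $V(F)$ at $p$ if $\operatorname{ord}_p(F|_\ell)\geqslant h$, where the zero form has infinite order.
This is a closed condition on the triple $(p,\ell,F)$.

Choose coordinates such that $p=[1:0:\ldots:0]$, and write
\begin{equation}\label{eq:F}
F=\sum_{k=0}^d x_0^{d-k}F_k(x_1,\dots,x_{n+1}),
\end{equation}
with $F_k$ homogeneous of degree $k$.
As $F$ ranges over $S_d$, the forms $F_0,\dots,F_d$ are arbitrary and independent of each other.
We identify the lines through $p$ with the points $q=[v]$ of the hyperplane $V(x_0)=\mathbb{P}^n$.
Since $F(1,tv)=\sum_k t^kF_k(v)$, the line corresponding to $q$ has contact order at least $h$ if and only if
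\begin{equation}\label{eq:contact}
F_0=0\quad\text{and}\quad F_1(q)=\dots=F_{h-1}(q)=0.
\end{equation}
Hence, for $p\in V(F)$, the set $V^h_p$ is the cone over $\Lambda^h_p:=V(F_1,\dots,F_{h-1})\subset\mathbb{P}^n$.
If $h\leqslant n+1$, these $h-1\leqslant n$ equations have a common zero, and
\begin{equation}\label{eq:lower}
\dim V^h_p=\dim \Lambda^h_p+1\geqslant n+2-h.
\end{equation}

For the opposite inequality, we use the following fact on finite sets of points.

\begin{lemma}\label{lemma:points}
Let $\Gamma\subset\mathbb{P}^n$ be a set of $m=n+1$ distinct points, whose linear span has codimension $c$.
Then $\Gamma$ imposes at least $m-c$ independent conditions on forms of any degree $k\geqslant 1$, and it imposes $m$ independent conditions if $k>c$.
\end{lemma}

\begin{proof}
Let $B\subset\Gamma$ be a maximal linearly independent subset, so that $|B|=m-c$.
For $q\in B$, choose a linear form $L_q$ which vanishes on $B\smallsetminus\{q\}$ but not at $q$.
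The forms $L_q^k$ show that the points of $B$ impose independent conditions in degree $k$.

Now let $k>c$.
Given any $q\in\Gamma$, we may choose $B$ containing $q$.
For each of the $c$ points of $\Gamma\smallsetminus B$, take a linear form which vanishes there but not at $q$.
The product of these $c$ forms and of $L_q^{k-c}$ has degree $k$, and it vanishes on $\Gamma\smallsetminus\{q\}$ but not at $q$.
\end{proof}

Let $\mathcal{P}$ be the variety of tuples $(p,\ell_1,\dots,\ell_m)$, where $p\in\mathbb{P}^{n+1}$ and the $\ell_i$ are distinct lines through $p$.
Consider the closed subset
$$
\mathcal{J}^h:=\left\{\left.(p,\ell_1,\dots,\ell_m,F)\in\mathcal{P}\times S_d\ \right|\ \operatorname{ord}_p(F|_{\ell_i})\geqslant h\text{ for all } i\right\}.
$$

\begin{proposition}\label{proposition:count}
For any $2\leqslant h\leqslant d+1$, we have
$$\dim\mathcal{J}^h<\dim S_d+m(n+2-h).$$
\end{proposition}

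\begin{proof}
For $0\leqslant c\leqslant n-1$, let $\mathcal{P}_c\subset\mathcal{P}$ be the locally closed subset where the lines span a subspace $\Pi\subset\mathbb{P}^{n+1}$ of codimension $c$.
These subsets cover $\mathcal{P}$.
Choosing first $p$, then $\Pi$ through $p$, and then the lines through $p$ in $\Pi\cong\mathbb{P}^{m-c}$, we find
$$
\dim\mathcal{P}_c=m+c(m-c)+m(m-c-1)=m^2-c^2.
$$

Fix a point of $\mathcal{P}_c$, and take coordinates as in \eqref{eq:F}.
The lines correspond to a set $\Gamma\subset\mathbb{P}^n$ of $m$ distinct points, whose span has codimension $c$.
By \eqref{eq:contact}, the fiber of $\mathcal{J}^h$ over the chosen point is the linear space of those $F$ such that $F_0=0$ and each of $F_1,\dots,F_{h-1}$ vanishes on $\Gamma$.
By Lemma \ref{lemma:points}, this gives $m$ independent conditions on each $F_k$ with $1\leqslant k\leqslant h-1$, except for at most $c$ values of $k$, for each of which at most $c$ conditions are lost.
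So the fiber has codimension at least $1+m(h-1)-c^2$ in $S_d$.
Therefore the part of $\mathcal{J}^h$ lying over $\mathcal{P}_c$ has dimension at most
$$
(m^2-c^2)+\dim S_d-\left(1+m(h-1)-c^2\right)=\dim S_d+m(n+2-h)-1,
$$
whatever the value of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
There are finitely many values of $h$ to consider, so we may fix one.
By Proposition \ref{proposition:count} and the theorem on the dimension of fibers, the fiber $\mathcal{J}^h_F$ of $\mathcal{J}^h\longrightarrow S_d$ over a general $F$ satisfies
\begin{equation}\label{eq:fiber}
\dim\mathcal{J}^h_F<m(n+2-h).
\end{equation}
Suppose that $\dim\Lambda^h_p\geqslant n+2-h$ for some $p\in V(F)$.
As $n+2-h>0$, the $m$--tuples of distinct points of $\Lambda^h_p$ form a set of dimension $m\dim\Lambda^h_p\geqslant m(n+2-h)$.
This set is the fiber of $\mathcal{J}^h_F$ over $p$, which contradicts \eqref{eq:fiber}.
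Hence $\dim\Lambda^h_p\leqslant n+1-h$ for every $p\in V(F)$, and \eqref{eq:lower} is an equality.
\end{proof}

\begin{remark}
The number of lines is dictated by the last step.
With $s$ lines, the configurations on $X$ have expected dimension $n+s(n+1-h)$, whereas a cone of excess dimension contributes at least $s(n+2-h)$ parameters.
The second number exceeds the first exactly when $s\geqslant n+1$.
\end{remark}

\section{Lines through a point of a general hypersurface}\label{section:lines}

In this section we use Proposition \ref{proposition:count} for the values $h=d+1$ and $h=n+2$, which lie outside the range of Theorem \ref{theorem:main}.

\begin{proof}[Proof of Theorem \ref{theorem:lines}]
If $d\leqslant n$, set $h=d+1$.
Then $h\leqslant n+1$, so the proof of Theorem \ref{theorem:main} applies unchanged and gives $\dim\Lambda^{d+1}_p=n-d$ for every $p\in X$.
A line has contact order at least $d+1$ if and only if it lies on $X$, and (i) follows.

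If $d\geqslant n+1$, set $h=n+2$.
Proposition \ref{proposition:count} gives $\dim\mathcal{J}^{n+2}<\dim S_d$, so the fiber of $\mathcal{J}^{n+2}$ over a general $F$ is empty.
Thus no point of $X$ lies on $n+1$ distinct lines having contact order at least $n+2$ there, which is (ii).
\end{proof}

Finally, we recall why \emph{general} cannot be replaced by \emph{smooth} in either theorem.

\begin{example}\label{example:Fermat}
Let $d\geqslant 3$, and consider the smooth hypersurface $X=V(x_0^d-x_1^d+x_2^d+\dots+x_{n+1}^d)$ and the point $p=[1:1:0:\ldots:0]$.
On the tangent hyperplane $T_pX=V(x_0-x_1)$, the equation of $X$ restricts to $x_2^d+\dots+x_{n+1}^d$, which vanishes to order $d$ at $p$.
Hence $V^h_p=T_pX$ has dimension $n$ for all $2\leqslant h\leqslant d$.

When $n=2$ and $d=3$, three lines of $X$ pass through $p$, that is, $p$ is an Eckardt point.
In this case Theorem \ref{theorem:lines}(ii) is the classical fact that a general cubic surface has no Eckardt points.
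\end{example}

\end{document}
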